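\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ep}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\rb}{\mathsf{b}}
\newcommand{\mone}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title[Benign Overfitting without Temporal Coherence]{Benign Overfitting in Time Series Linear Model without Temporal Coherence}
\author{Claude}
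\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the excess risk of the minimum norm interpolator in over-parameterized regression with dependent data. The existing non-asymptotic theory requires independent Gaussian coordinate processes with comparable, or coherent, temporal covariances, and its upper and lower bounds can differ by a power of the sample size. We first remove both coherence and Gaussianity. For arbitrary temporal covariances and under an eighth-moment condition, we approximate the interpolator by an explicit coordinatewise rule with a dimension-free relative error. This gives the risk together with its leading constant. We then keep coherence but allow non-Gaussian coordinates that depend on each other, and prove matching upper and lower bounds for every fixed parameter. In these bounds a normalized trace replaces the operator norm of the earlier theory. Each result yields a necessary and sufficient condition for benign overfitting. As an example, we show that incoherent dynamics can make overfitting benign even when the spatial covariance is the identity.
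\end{abstract}

\maketitle

\section{Introduction}

We study the interpolation of a time series $(x_1,y_1),\ldots,(x_n,y_n)\in\R^p\times\R$ generated by
\begin{equation}\label{eq:model}
 y_t=\langle\beta^*,x_t\rangle+\varepsilon_t,\qquad t=1,\ldots,n .
\end{equation}
The covariate process and the noise process are centered and mutually independent, and each may be dependent over time. The dimension $p$ exceeds $n$, and $\beta^*$ need not be sparse. Our goal is to determine the excess risk $R(\hat\beta)$ of the minimum norm interpolator, and hence to decide when its overfitting is benign.

For independent observations, \citet{BLLT} and \citet{TB} describe the risk by a bias term $\tau$ and a variance term $\eta$, which are computed from $\beta^*$ and the spatial covariance $\Sigma$; see \eqref{eq:taueta}. \citet{NI} extended this theory to time series. They assume that the coordinates of $x_t$ in the eigenbasis of $\Sigma$ are independent Gaussian processes. They also assume that the temporal covariances $\Xi_1,\ldots,\Xi_p$ of these processes are \emph{coherent}, meaning that $\epsilon\Xi_0\preceq\Xi_i\preceq\epsilon^{-1}\Xi_0$ for one reference matrix $\Xi_0$. For Gaussian noise with covariance $\Upsilon$, their main theorem gives
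\begin{equation}\label{eq:old}
 R(\hat\beta)\le c\tau+c\,\|\Xi_0^{-1}\Upsilon\|\,\eta\log(1/\delta)
\end{equation}
with probability at least $1-\delta-ce^{-n/c}$.

Three questions remain. The first is what happens without coherence, which already fails when two coordinates have different long-memory exponents. The second is the true order of the risk. The lower bound of \citet{NI} contains $1/\|\Upsilon^{-1}\Xi_0\|$ in place of $\|\Xi_0^{-1}\Upsilon\|$, and it controls the bias only after averaging over random signs of $\beta^*$. The third question, which those authors pose, is whether Gaussianity can be avoided.

We answer these questions with two results.

(i) Theorem~\ref{thm:free} allows \emph{arbitrary} positive definite $\Xi_1,\ldots,\Xi_p$. It needs eight moments of the covariates and two moments of the noise. The reference matrix is replaced by a weighted sum $G=\sum_i\gamma_i\Xi_i$ that the model itself determines, and the risk is described by
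\[
 \cR=\sum_{i=1}^p\gamma_i^2\Bigl\{\frac{(\beta_i^*)^2}{\lambda_i}+\tr(\Xi_iG^{-1}\Upsilon G^{-1})\Bigr\},
\]
where the $\lambda_i$ are the eigenvalues of $\Sigma$. Outside an event of probability $O(\chi)$, the mean risk is $(1+O(\sqrt\chi))\cR$ for an explicit number $\chi$. In the coherent benign regime $\chi=O(\eta)$, so we also obtain the leading constant in the setting of \eqref{eq:old}.

(ii) Theorem~\ref{thm:coherent} keeps coherence, but it allows non-Gaussian coordinates that are dependent on each other. For every fixed $\beta^*$, it gives upper and lower bounds of the same order $\tau+n^{-1}\tr(\Xi_0^{-1}\Upsilon)\,\eta$. It implies \eqref{eq:old}, and for long-memory noise it improves the variance term by a power of $n$.

The two proofs use different tools. For (i), we reveal the columns of the design one at a time and stop the resulting process using three scalar sums. This avoids any bound on the smallest singular value of the design. For (ii), we use a deterministic stability estimate for the equations that define the interpolator. It replaces the leave-one-column-out argument, which needs independent coordinates.

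\subsection{Related studies}
Two groups of works are closest to ours.

\textit{Interpolation with independent data}:
The division of the spectrum into a head and a tail comes from \citet{BLLT} and \citet{TB}. \citet{LS} prove a lower bound for fixed $\beta^*$ under an i.i.d.\ Gaussian design. \citet{CM} obtain dimension-free risk formulas with sharp constants for i.i.d.\ rows that satisfy a Hanson--Wright inequality. We borrow from them the idea of joining a resolvent to its deterministic equivalent by an approximate martingale. They reveal identically distributed rows, whereas we reveal columns with unrelated covariances. In their setting, their formulas also capture corrections that our first-order formula omits.

\textit{Interpolation and ridge regression with dependent data}:
Our starting point is \citet{NI}, and we use their observation that whitening the data in time does not change the interpolator. \citet{LL} show that, for left-spherical designs, the expected variance depends on the noise covariance only through its trace. They conjecture that this remains approximately true for other designs. Theorem~\ref{thm:coherent} proves such a statement, up to constants, for coherent designs. For separable covariances, \citet{AZP} and \citet{MH} derive proportional asymptotics of ridge regression. \citet{HYLA} study multiple descent for heterogeneous and dependent Gaussian designs. \citet{LT} compute the limiting estimation risk for independent Gaussian columns with different temporal covariances. They take a fixed number of covariance types, a fixed positive penalty and $p\asymp n$, a regime in which the risk does not vanish. Our equation for $G$ is the zero-penalty form of the known fixed-point equation that they use \citep{BGC}. What is new in Theorem~\ref{thm:free} is a relative error bound at zero penalty, uniform in the dimension and in all the covariances.

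\subsection{Organization}
Section~\ref{sec:setting} describes the model. Section~\ref{sec:result} states the two theorems, and Section~\ref{sec:benign} derives criteria and rates for benign overfitting. Section~\ref{sec:outline} explains the proofs, Section~\ref{sec:example} treats three processes, and Section~\ref{sec:conclusion} discusses limitations. Complete proofs are in the appendix.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|v\|_\Sigma^2=v^\top\Sigma v$. The symbol $\preceq$ denotes the positive semi-definite order. For a random matrix $M$, let $\|M\|_{L^q}=(\Ep\|M\|_F^q)^{1/q}$. The relations $\lesssim$ and $\asymp$ hide positive constant factors. All model quantities may depend on $n$.

\section{Setting and assumption}\label{sec:setting}

\subsection{Process with spatio-temporal covariance}
Let $n<p<\infty$, and let $\Sigma$ have eigenvalues $\lambda_1\ge\cdots\ge\lambda_p>0$. The problem is invariant under rotations of $\R^p$, so we take $\Sigma=\diag(\lambda_1,\ldots,\lambda_p)$. We write the columns of $X=[x_1,\ldots,x_n]^\top$ as
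\[
 X_i=\sqrt{\lambda_i}\,\xi_i,\qquad \Ep\xi_i=0,\qquad \Ep\xi_i\xi_i^\top=\Xi_i\succ0 .
\]
Thus $\xi_i\in\R^n$ is the path of the $i$-th coordinate. Stationarity is not required. The model of \citet{NI} is the case of independent Gaussian $\xi_i$.

\subsection{Stochastic regression problem and interpolation estimator}
In vector form, \eqref{eq:model} reads $Y=X\beta^*+\cE$. The noise $\cE$ is centered, is independent of $X$, and has covariance $\Upsilon\ne0$. The interpolator, its excess risk, and the average of that risk over the noise are
\[
 \hat\beta=X^\top(XX^\top)^{-1}Y,\qquad R(\hat\beta)=\|\hat\beta-\beta^*\|_\Sigma^2,\qquad \bar R=\Ep[R(\hat\beta)\mid X].
\]
Here $R(\hat\beta)$ is the excess squared prediction error at an independent test point with covariance $\Sigma$. If $X$ has rank less than $n$, we set both risks to $+\infty$.

\subsection{Effective ranks and effective covariance}

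\begin{definition}[effective ranks; \citealp{BLLT}]
For $0\le k<p$, let $r_k=\sum_{i>k}\lambda_i/\lambda_{k+1}$ and $R_k=(\sum_{i>k}\lambda_i)^2/\sum_{i>k}\lambda_i^2$. Given $b\ge1$, let $k^*=\min\{k:r_k\ge bn\}$, with $\min\emptyset=\infty$. If $k^*<\infty$, put
\begin{equation}\label{eq:taueta}
 \tau=\sum_{i>k^*}\lambda_i(\beta_i^*)^2+\Bigl(\frac1n\sum_{i>k^*}\lambda_i\Bigr)^2\sum_{i\le k^*}\frac{(\beta_i^*)^2}{\lambda_i},
 \qquad \eta=\frac{k^*}{n}+\frac{n}{R_{k^*}} .
\end{equation}
\end{definition}

These quantities ignore the dynamics. Without coherence we need a notion that combines space and time.

\begin{definition}[effective covariance]
The effective variances $\gamma_1,\ldots,\gamma_p>0$ and the effective temporal covariance $G$ are the solution of
\begin{equation}\label{eq:fixed}
 G=\sum_{i=1}^p\gamma_i\Xi_i,\qquad \frac1{\gamma_i}=\frac1{\lambda_i}+\tr(G^{-1}\Xi_i),\quad i=1,\ldots,p .
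\end{equation}
\end{definition}

The solution exists and is unique by Lemma~\ref{lem:fixed}. Let $B_i=\gamma_i^2\,\Xi_i^{1/2}G^{-1}\Upsilon G^{-1}\Xi_i^{1/2}$, and define
\[
 \varrho_i=\frac{\gamma_i^2(\beta_i^*)^2}{\lambda_i}+\tr B_i,\qquad
 \cB=\sum_i\frac{\gamma_i^2(\beta_i^*)^2}{\lambda_i},\qquad \cV=\sum_i\tr B_i,\qquad \cR=\cB+\cV=\sum_i\varrho_i .
\]
With $m_i=\|G^{-1/2}\Xi_iG^{-1/2}\|_F$, our error terms are
\[
 \zeta=\sum_i\gamma_i^2m_i^2,\qquad \chi=\bigl(\max_jm_j\bigr)\sum_i\gamma_i^2m_i,\qquad \varpi=\frac{\sum_i\|B_i\|_F^2}{\cR^2}.
\]
We have $\zeta\le\chi$ and $\varpi\le\max_i\tr B_i/\cR\le1$. Neither $\zeta$ nor $\chi$ depends on $\beta^*$ or $\Upsilon$. For example, if $\Sigma=I_p$ and all $\Xi_i$ are equal, then $\zeta=\chi=n/p$.

\section{Non-asymptotic risk analysis}\label{sec:result}

\subsection{Assumptions}
Each theorem uses only one of the following assumptions. The first places no restriction on the temporal covariances.

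\begin{assumption}[independent coordinates]\label{as:free}
The vectors $w_i=\Xi_i^{-1/2}\xi_i$ are independent. For every $i$ and every symmetric $B$, they satisfy $\|w_i^\top Bw_i-\tr B\|_{L^4}\le\kappa\|B\|_F$.
\end{assumption}

This holds if the $\xi_i$ are independent and each is a linear function of independent standardized innovations with bounded eighth moments. Indeed, such a sequence $u$ satisfies $\Ep|u^\top Au-\tr A|^4\le C\sup_j\Ep u_j^8\,\|A\|_F^4$ \citep{Whittle}, and $w_i=Ou$ with $OO^\top=I_n$.

\begin{assumption}[joint coherence]\label{as:coherent}
There are $\Xi_0\succ0$, $\epsilon\in(0,1]$ and $\kappa>0$ with the following property. The vector $\bz\in\R^{np}$ that stacks the columns of $Z=\Xi_0^{-1/2}[\xi_1,\ldots,\xi_p]$ satisfies $\epsilon I\preceq\Ep\bz\bz^\top\preceq\epsilon^{-1}I$ and, for all symmetric $B$ and $t>0$,
\begin{equation}\label{eq:HW}
 P\bigl(|\bz^\top B\bz-\Ep\bz^\top B\bz|>\kappa(\|B\|_F\sqrt t+\|B\|t)\bigr)\le2e^{-t}.
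\end{equation}
\end{assumption}

Inequality \eqref{eq:HW} is the Hanson--Wright inequality, which holds for vectors $u$ of independent standardized sub-Gaussian variables \citep{RV}. It passes to any linear image $\bz=Tu$ that obeys the covariance bound, since $\|T\|^2\le1/\epsilon$. In both assumptions, infinite innovation sequences are handled by truncation and a limit. In particular, the hypotheses of \citet{NI} imply both assumptions.

\subsection{The excess risk without coherence}
We compare the interpolator with the coordinatewise rule
\begin{equation}\label{eq:tilde}
 \tilde\beta_i=\Bigl(1-\frac{\gamma_i}{\lambda_i}\Bigr)\beta_i^*+\frac{\gamma_i}{\lambda_i}X_i^\top G^{-1}\cE,\qquad i=1,\ldots,p,
\end{equation}
whose expected risk is exactly $\cR$.

\begin{theorem}\label{thm:free}
Suppose that Assumption~\ref{as:free} holds. There are a constant $c=c(\kappa)$ and an event $\Omega$, determined by $X$, such that $P(\Omega)\ge1-c\zeta$, the matrix $X$ has rank $n$ on $\Omega$, and
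\begin{equation}\label{eq:main}
 \Ep\bigl[\|\hat\beta-\tilde\beta\|_\Sigma^2\mone_\Omega\bigr]\le c\Bigl(\sum_i\gamma_i^2m_i\Bigr)\Bigl(\sum_im_i\varrho_i\Bigr)\le c\chi\cR .
\end{equation}
If $\chi\le1$, then also
\begin{equation}\label{eq:main2}
 \bigl|\Ep[R(\hat\beta)\mone_\Omega]-\cR\bigr|\le c\sqrt\chi\,\cR,\qquad
 \Ep\Bigl[\bigl(\sqrt{\bar R/\cR}-1\bigr)^2\mone_\Omega\Bigr]\le c(\chi+\varpi).
\end{equation}
\end{theorem}

The constant does not depend on $n$, $p$, $\beta^*$, or any covariance matrix. The errors are relative to $\cR$, so they remain informative however fast the risk decays. An exceptional event is unavoidable, because a discrete design can be singular with positive probability.

\citet{NI} observe that the interpolator implicitly removes a temporal covariance shared by all coordinates. Formula \eqref{eq:tilde} shows what it does when there is no shared covariance: it acts as a penalized generalized least squares rule with weight $G^{-1}$. Coordinate $i$ is learned when $\lambda_i\tr(G^{-1}\Xi_i)$ is large. The dynamics can therefore change the order of the bias as well as that of the variance.

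\subsection{Upper and lower bounds under coherence}
Under Assumption~\ref{as:coherent}, define
\[
 \bar\nu=\frac1n\tr(\Xi_0^{-1}\Upsilon),\qquad \nu=\|\Xi_0^{-1/2}\Upsilon\Xi_0^{-1/2}\| .
\]
These are the mean and the largest eigenvalue of $\Xi_0^{-1}\Upsilon$.

\begin{theorem}\label{thm:coherent}
Suppose that Assumption~\ref{as:coherent} holds. There are $b_0,c_0\ge2$, depending only on $(\epsilon,\kappa)$, such that the following holds for each $b\ge b_0$ and each fixed $\beta^*$, with $c=c(\epsilon,\kappa,b)$.
\begin{enumerate}
\item[(i)] If $k^*>n/c_0$, then $\bar R\ge\bar\nu/c$ with probability at least $1-ce^{-n/c}$.
\item[(ii)] If $k^*\le n/c_0$, then with probability at least $1-ce^{-n/c}$,
\[
 c^{-1}(\tau+S\bar\nu\eta)\le\bar R\le c(\tau+S\bar\nu\eta).
\]
Here $S\ge0$ is a quadratic form in $X$ with $\Ep S=1$. With $N=(k^*\vee1)\,n\bar\nu/\nu\ge1$, it satisfies
\[
 P\bigl(|S-1|>c(\sqrt{t/N}+t/N)\bigr)\le2e^{-t}\qquad\text{for all }t>0 .
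\]
\item[(iii)] If $k^*\le n/c_0$ and $\cE$ is Gaussian, then for every $t\ge1$, with probability at least $1-4e^{-t}-ce^{-n/c}$,
\[
 R(\hat\beta)\le c\tau+c\Bigl(\bar\nu+\frac{\nu t}{n}\Bigr)\Bigl(1+\frac{t\wedge n}{k^*\vee1}\Bigr)\eta .
\]
\end{enumerate}
\end{theorem}

Up to the values of the constants, this contains both parts of Theorem~1 of \citet{NI}, for $\delta\le1/2$. Their lower bound follows from (i), because $\bar\nu\ge1/\|\Upsilon^{-1}\Xi_0\|$. Their upper bound \eqref{eq:old} follows from (iii), because the product of the two parentheses is at most $4\nu t$ and $\nu\le\|\Xi_0^{-1}\Upsilon\|$. The improvement from $\nu$ to $\bar\nu$ can be a factor of order $n$, and (ii) shows that $\bar\nu$ is the correct quantity.

\section{Benign covariance: convergence rate analysis}\label{sec:benign}

We now consider a sequence of models with $n\to\infty$ and fixed constants $\epsilon,\kappa,b$.

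\subsection{Criteria for benign overfitting}

\begin{corollary}\label{cor:iff}
\textup{(i)} Suppose that Assumption~\ref{as:free} holds and $\chi\to0$. Then $R(\hat\beta)=O_P(\cR)$, and $\bar R\to0$ in probability if and only if $\cR\to0$. If also $\varpi\to0$, then $\bar R/\cR\to1$ in probability.

\textup{(ii)} In the setting of Theorem~\ref{thm:coherent}(ii), we have $R(\hat\beta)=O_P(\tau+\bar\nu\eta)$, and $\bar R\to0$ in probability if and only if $\tau+\bar\nu\eta\to0$.
\end{corollary}

\subsection{Convergence rate}
The next result verifies $\chi\to0$ without solving \eqref{eq:fixed}. It replaces the upper half of coherence by a normalization of the trace.

\begin{proposition}\label{prop:rate}
Suppose that, for some $\Xi_0\succ0$ and $\epsilon\in(0,1]$, we have $\Xi_i\succeq\epsilon\Xi_0$ and $\tr(\Xi_0^{-1}\Xi_i)\le n/\epsilon$ for all $i$. Let $b\ge2/\epsilon^2$ and $k^*\le\epsilon^2n/2$. Define $\nu$ as above, and put
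\[
 \omega=\max_i\frac1n\tr\bigl((\Xi_0^{-1}\Xi_i)^2\bigr),\qquad \omega'=\frac1n\tr\bigl((\Xi_0^{-1}\Upsilon)^2\bigr).
\]
Then, with constants depending only on $(\epsilon,b)$,
\[
 \chi\lesssim\omega\eta,\qquad \cB\asymp\tau,\qquad \cV\lesssim\min\{\nu,\sqrt{\omega\omega'}\}\,\eta .
\]
\end{proposition}

Under coherence, $\omega\le\epsilon^{-2}$. Thus $\chi\to0$ for every covariance that is benign in the sense of \citet{NI}.

The proposition also applies far from coherence. Consider stationary $\xi_i$ that satisfy Assumption~\ref{as:free}, have unit variance, and have spectral densities uniformly bounded below. With $\Xi_0=I_n$, the number $\omega$ is at most the largest sum of squared autocorrelations. Suppose that these sums are bounded, and that the noise is stationary with a bounded sum of squared autocovariances. Then $\eta\to0$ implies the independent-data rate $R(\hat\beta)=O_P(\tau+\eta)$. This covers fractionally integrated coordinates with different exponents $d_i\in[0,\bar d\,]$, where $\bar d<1/4$. Such coordinates are not coherent, since the entries of $\Xi_i$ sum to a quantity of order $n^{1+2d_i}$.

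\section{Proof outline}\label{sec:outline}

For Theorem~\ref{thm:free}, we pass from $G$ to $XX^\top$ through the matrices
\[
 \sum_{i\le j}X_iX_i^\top+\sum_{i>j}\gamma_i\Xi_i,\qquad j=0,\ldots,p .
\]
Equation \eqref{eq:fixed} cancels the leading drift of their inverses. The remaining drift is no larger than the square root of the quadratic variation. To bound that variation, we use the Cauchy--Schwarz inequality
\[
 \tr(\Xi_lQ\Xi_jQ)\le\|Q^{1/2}\Xi_lQ^{1/2}\|_F\,\|Q^{1/2}\Xi_jQ^{1/2}\|_F,\qquad Q\succeq0 .
\]
It separates the coordinate $l$ being tracked from the coordinate $j$ being revealed. A stopping rule on sums over $j$ then gives moment bounds for all $l$, with no union bound over $l$ and no comparison between $\Xi_l$ and $\Xi_j$.

For Theorem~\ref{thm:coherent}, write the interpolator of a vector $e$ as $X^\top\alpha$. We compare $\alpha$ with the deterministic vector $\bar W^{-1}e$, where $\bar W$ is the expected Gram matrix of a far tail of the columns. On one event of high probability, the risk of fitting $e$ is comparable to an explicit quadratic form in $X$, simultaneously for all $e$. Summing over the columns of $\Upsilon^{1/2}$ produces the trace $\bar\nu$. The same stability estimate bounds the bias in both directions.

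\section{Example}\label{sec:example}

We say that a correlation matrix has \emph{memory} $d\in(0,1/2)$ if its $(s,t)$ entry is of order $(1+|s-t|)^{2d-1}$, uniformly in $s,t,n$. Its operator norm is then of order $n^{2d}$, as its row sums show.

\subsection{Vector autoregression with long-memory noise}
Let $x_t=\Sigma^{1/2}v_t$, where $v_t=\Phi v_{t-1}+u_t$ is stationary and $\|\Phi\|\le a<1$. The innovations $u_t$ are i.i.d.\ with independent standardized sub-Gaussian entries. The matrix $\Phi$ need not be symmetric or commute with $\Sigma$. On the unit circle, the singular values of $(I-\Phi z)^{-1}$ lie in $[(1+a)^{-1},(1-a)^{-1}]$. Hence Assumption~\ref{as:coherent} holds with $\Xi_0=I_n$ and $\epsilon=(1-a)^2$.

Let $\Upsilon$ have memory $d$. Then $\bar\nu=1$, $\nu\asymp n^{2d}$ and $N\to\infty$. If $k^*\le n/c_0$, Theorem~\ref{thm:coherent} gives $\bar R\asymp\tau+\eta$ with probability tending to one. The bound \eqref{eq:old}, where it applies, gives $\tau+n^{2d}\eta$.

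\subsection{Long-memory factors among white covariates}

\begin{proposition}\label{prop:factor}
Suppose that Assumption~\ref{as:free} holds. Let $(\lambda_i,\Xi_i)=(1,\Xi)$ for $i\le k$ and $(\lambda_i,\Xi_i)=(\lambda,I_n)$ for $i>k$. Let $\Xi$ and $\Upsilon$ have memories $d$ and $d'$. If $k\to\infty$, $k=o(n^{1-2d})$, $n^{1+d}=o(p)$ and $\lambda p=o(n)$, then
\[
 \bar R=(1+o_P(1))\Bigl\{\frac{\lambda^2p^2}{n^2}\sum_{i\le k}(\beta_i^*)^2+\lambda\sum_{i>k}(\beta_i^*)^2+\frac{k\tr(\Xi\Upsilon)}{n^2}+\frac np\Bigr\}.
\]
\end{proposition}

The third term has order $k/n$ if $d+d'<1/2$, and order $kn^{2(d+d')-2}$ if $d+d'>1/2$. In the second case, the two parts $k/n$ and $n/p$ of the variance are multiplied by factors of different orders.

\subsection{Benign overfitting with isotropic covariates}

\begin{proposition}\label{prop:iso}
Suppose that Assumption~\ref{as:free} holds and $\Sigma=I_p$. Let $\Xi_i=I_n$ for $i\le k$, and let $\Xi_i=\Upsilon=(\varphi^{|s-t|})_{s,t}$ for $i>k$, where $\varphi\in(0,1)$. Let $\beta^*$ be a unit vector supported on the first $k$ coordinates. If $k=o(n)$, $n=o(p)$ and $(1-\varphi)p=o(n)$, then
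\[
 R(\hat\beta)=O_P\Bigl(\frac{(1-\varphi)p}{n}+\frac np\Bigr)=o_P(1).
\]
\end{proposition}

Here $k^*=0$ and $\tau=1$. By Theorem~\ref{thm:coherent}, every jointly coherent model with the same $\Sigma$ and $\beta^*$ has $\bar R\ge1/c$ with high probability. The consistency in Proposition~\ref{prop:iso} is therefore caused by the difference between the dynamics of the coordinates.

\section{Conclusion and discussion}\label{sec:conclusion}

Neither coherence nor Gaussianity is needed for benign overfitting in time series. For independent coordinates with small $\chi$, the effective covariance $G$ determines the risk to first order. For jointly coherent processes, the effect of dependence on the order of the risk reduces to the number $\bar\nu$.

The results have limits. Theorem~\ref{thm:free} gives only polynomial control of the failure probability, and it does not identify the risk when $\zeta$ is of constant order. Processes that are both incoherent and dependent across coordinates are covered by neither theorem. Finally, the independence of noise and covariates excludes lagged responses as regressors.

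\appendix

\section{Additional notation}\label{app:notation}

The letter $C$ denotes constants that may change from line to line. They depend only on $\kappa$ under Assumption~\ref{as:free}, and only on $(\epsilon,\kappa)$ under Assumption~\ref{as:coherent}. In particular, they never depend on $b$.

\begin{lemma}\label{lem:fixed}
System \eqref{eq:fixed} has exactly one positive solution.
\end{lemma}

\begin{proof}
With $\gamma_i=e^{t_i}$, the solutions are the critical points of
\[
 t\mapsto\log\det\Bigl(\sum_ie^{t_i}\Xi_i\Bigr)+\sum_i\Bigl(\frac{e^{t_i}}{\lambda_i}-t_i\Bigr).
\]
By the Cauchy--Binet formula, the determinant is a nonnegative combination of exponentials of linear forms in $t$. Its logarithm is therefore convex, and the whole function is strictly convex. Up to an additive constant, the logarithm is at least $n\max_it_i\ge(n/p)\sum_it_i$. Since $n<p$, the function tends to infinity as $\|t\|\to\infty$.
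\end{proof}

\textit{Notation for Theorem~\ref{thm:free}.}
Put
\[
 \pi_i=\gamma_i/\lambda_i,\qquad L_i=\sqrt{\gamma_i}\,G^{-1/2}\Xi_i^{1/2},\qquad z_i=L_iw_i=\sqrt{\pi_i}\,G^{-1/2}X_i,
\]
and $f_i=\|L_i^\top L_i\|_F=\gamma_im_i$. Then $\zeta=\sum_if_i^2$, and \eqref{eq:fixed} becomes
\begin{equation}\label{eq:normal}
 \sum_iL_iL_i^\top=I_n,\qquad \pi_i+\tr(L_i^\top L_i)=1 .
\end{equation}
Let $A_j=\sum_{i\le j}z_iz_i^\top/\pi_i+\sum_{i>j}L_iL_i^\top$, so that $A_0=I_n$ and $A_p=G^{-1/2}XX^\top G^{-1/2}$.

We use two initial matrices and two families of row vectors:
\begin{align*}
 V_0^{(1)}&=[\,0,\ G^{-1/2}\Upsilon^{1/2}]\in\R^{n\times(n+1)},& \rb_j^{(1)}&=(\sqrt{\pi_j}\,\beta_j^*,0,\ldots,0),\\
 V_0^{(2)}&=0\in\R^{n\times p},& \rb_j^{(2)}&=\sqrt{\gamma_j}\,\mathbf e_j^\top,
\end{align*}
where $\mathbf e_j$ is the $j$-th basis vector of $\R^p$. For $s=1,2$, let
\[
 a_j^{(s)}=\|L_j^\top V_0^{(s)}\|_F^2+\|\rb_j^{(s)}\|^2,\qquad \Theta_s=\sum_jf_ja_j^{(s)} .
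\]
Then $a_j^{(1)}=\varrho_j/\gamma_j$ and $a_j^{(2)}=\gamma_j$. Hence $\Theta_1=\sum_jm_j\varrho_j$ and $\Theta_2=\sum_j\gamma_j^2m_j$.

\textit{Notation for Theorem~\ref{thm:coherent}.}
Multiplying $X$ and $Y$ by $\Xi_0^{-1/2}$ does not change $\hat\beta$. We may thus assume $\Xi_0=I_n$, so that $X=Z\Sigma^{1/2}$, $\bar\nu=\tr\Upsilon/n$ and $\nu=\|\Upsilon\|$. Let $Z_i$ be the columns of $Z$, and write $X^+=X^\top(XX^\top)^{-1}$. Let $\bar k=Mn$, where $M$ is the integer in Lemma~\ref{lem:conc}. If $p>\bar k$, define
\[
 \rho=\frac1n\sum_{i>\bar k}\lambda_i,\quad W=\sum_{i>\bar k}X_iX_i^\top,\quad \bar W=\Ep W,\quad \Gamma=\diag(\lambda_i\wedge\rho),\quad q(e)=\|\Gamma Z^\top\bar W^{-1}e\| .
\]
Assumption~\ref{as:coherent} gives $\epsilon n\rho I\preceq\bar W\preceq\epsilon^{-1}n\rho I$.

\section{Proofs of main theorems}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
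If $\zeta>1$, take $\Omega=\emptyset$. Otherwise, let $\Omega$ be the event defined in Appendix~\ref{app:reveal}. By Lemmas~\ref{lem:algebra} and~\ref{lem:moments}, $P(\Omega)\ge1-C\zeta$ and $A_p\succ0$ on $\Omega$.

\textbf{(Step 1: approximation)}
On $\Omega$, we have
\[
 \frac{\hat\beta_i-\beta_i^*}{\sqrt{\pi_i}}=\frac{z_i^\top A_p^{-1}G^{-1/2}Y-\sqrt{\pi_i}\beta_i^*}{\pi_i},\qquad
 \frac{\tilde\beta_i-\beta_i^*}{\sqrt{\pi_i}}=z_i^\top G^{-1/2}\cE-\sqrt{\pi_i}\beta_i^* .
\]
Lemma~\ref{lem:algebra} gives $V_p^{(1)}=A_p^{-1}G^{-1/2}[X\beta^*,\Upsilon^{1/2}]$. Since $\lambda_i\pi_i=\gamma_i$, averaging over the noise yields
\begin{equation}\label{eq:error}
 \Ep\bigl[\|\hat\beta-\tilde\beta\|_\Sigma^2\mid X\bigr]=\sum_i\gamma_i\Bigl\|\frac{z_i^\top V_p^{(1)}-\rb_i^{(1)}}{\pi_i}-\bigl(z_i^\top V_0^{(1)}-\rb_i^{(1)}\bigr)\Bigr\|^2 .
\end{equation}
By Lemma~\ref{lem:error}, the integral of the right side over $\Omega$ is at most $C\Theta_1\Theta_2$. This proves \eqref{eq:main}.

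\textbf{(Step 2: the risk)}
Let $\tilde R=\Ep[R(\tilde\beta)\mid X]=\cB+\sum_iw_i^\top B_iw_i$. Assumption~\ref{as:free} gives
\begin{equation}\label{eq:tildeR}
 \Ep\tilde R=\cR,\qquad \operatorname{Var}\tilde R\le\kappa^2\varpi\cR^2 .
\end{equation}
The triangle inequality and \eqref{eq:main} give
\begin{equation}\label{eq:sqrt}
 \Ep\bigl[(\bar R^{1/2}-\tilde R^{1/2})^2\mone_\Omega\bigr]\le C\chi\cR .
\end{equation}
For $\chi\le1$, the Cauchy--Schwarz inequality now yields $\Ep[|\bar R-\tilde R|\mone_\Omega]\le C\sqrt\chi\,\cR$ and $\Ep[\tilde R\mone_{\Omega^c}]\le C\sqrt\zeta\,\cR$. This proves the first part of \eqref{eq:main2}. The second part follows from \eqref{eq:tildeR}, \eqref{eq:sqrt} and $|\sqrt x-1|\le|x-1|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Take $c_0$ from Lemma~\ref{lem:conc} and $b_0$ from Lemma~\ref{lem:twosided}.

\textbf{(Step 1: decomposition)}
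If $e_1,\ldots,e_n$ are the columns of $\Upsilon^{1/2}$ and $X$ has rank $n$, then
\begin{equation}\label{eq:decomp}
 \bar R=\|X^+X\beta^*-\beta^*\|_\Sigma^2+\sum_l\|X^+e_l\|_\Sigma^2 .
\end{equation}
For $p>\bar k$, put $F=\sum_lq(e_l)^2$ and $S=F/\Ep F$. Then $F=\bz^\top B\bz$ with $B=\Gamma^2\otimes\bar W^{-1}\Upsilon\bar W^{-1}$. The bounds on $\bar W$ and on the covariance of $\bz$ give
\begin{equation}\label{eq:F}
 \Ep F\asymp\tr B\asymp\bar\nu\,\frac{\tr\Gamma^2}{n\rho^2},\qquad N_0:=\frac{\tr B}{\|B\|}\gtrsim\frac{\tr\Gamma^2}{\|\Gamma\|^2}\cdot\frac{n\bar\nu}{\nu}.
\end{equation}
Since $\|B\|_F^2\le\|B\|\tr B$, inequality \eqref{eq:HW} shows that $|S-1|\le C(\sqrt{t/N_0}+t/N_0)$ with probability at least $1-2e^{-t}$.

\textbf{(Step 2: statement (i))}
If $p\le\bar k$, apply Lemma~\ref{lem:lower} to each $e_l$ in \eqref{eq:decomp}. Otherwise, let $k=\lceil n/c_0\rceil$, so that $k\le k^*\wedge\bar k$. From $r_{k-1}<bn$ we get $\lambda_k>\rho/b$, and hence $\tr\Gamma^2\ge k\rho^2/b^2$. By \eqref{eq:F}, $\Ep F\ge\bar\nu/c$ and $N_0\ge n/c$. Thus $S\ge1/2$ with probability at least $1-2e^{-n/c}$, after enlarging $c$. Lemma~\ref{lem:lower} gives $\bar R\ge F/C$, which proves (i).

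\textbf{(Step 3: statement (ii))}
Lemmas~\ref{lem:lower} and~\ref{lem:twosided} give $\bar R\asymp\tau+F$ with the required probability. By \eqref{eq:scales}, the $i$-th diagonal entry of $\Gamma$ lies in $[\rho/b,\rho]$ for $i\le k^*$ and equals $\lambda_i$ for $i>k^*$. Also $n\rho\asymp\sum_{i>k^*}\lambda_i$. Therefore $\tr\Gamma^2/(n\rho^2)\asymp\eta$ and $\tr\Gamma^2/\|\Gamma\|^2\ge(k^*\vee1)/b^2$. Now \eqref{eq:F} proves (ii).

\textbf{(Step 4: statement (iii))}
We have $R(\hat\beta)\le2\|X^+X\beta^*-\beta^*\|_\Sigma^2+2\|X^+\cE\|_\Sigma^2$. Condition on $\cE$, and apply Steps 1 and 3 with $\cE\cE^\top$ in place of $\Upsilon$ and $t\wedge n$ in place of $t$. With probability at least $1-2e^{-t}-ce^{-n/c}$, this gives
\[
 R(\hat\beta)\le c\tau+c\,\frac{\|\cE\|^2}{n}\Bigl(1+\frac{t\wedge n}{k^*\vee1}\Bigr)\eta .
\]
The Hanson--Wright inequality for the Gaussian vector $\cE$ gives $\|\cE\|^2\le C(n\bar\nu+\nu t)$ with probability at least $1-2e^{-t}$.
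\end{proof}

\section{Revealing the columns one at a time}\label{app:reveal}

This section works under Assumption~\ref{as:free}. Let $\cF_j$ be generated by $w_1,\ldots,w_j$. Let $\phi_*\in(0,1/2]$ be a constant, chosen in Lemma~\ref{lem:moments}.

\subsection{A stopped recursion}
We define adapted matrices $Q_j,V_j^{(1)},V_j^{(2)}$, starting from $Q_0=I_n$. Given their values at time $j-1$, put
\[
 K_j=L_j^\top Q_{j-1}L_j,\quad \phi_j=\|K_j\|_F+|\tr(K_j-L_j^\top L_j)|,\quad \delta_j^{(s)}=\|L_j^\top(V_{j-1}^{(s)}-V_0^{(s)})\|_F^2 .
\]
Call step $j$ \emph{active} if
\begin{equation}\label{eq:active}
 \sum_{i\le j}\phi_i^2\le\phi_*^2\qquad\text{and}\qquad\sum_{i\le j}\phi_i\delta_i^{(s)}\le\Theta_s\quad(s=1,2).
\end{equation}
This event belongs to $\cF_{j-1}$, and the active steps form an initial segment. At an inactive step the three matrices are unchanged. At an active step, put
\[
 J_j=(I-K_j)^{-1},\quad d_j=\pi_j+w_j^\top K_jJ_jw_j,\quad \theta_j=\frac1{d_j\vee\frac12},\quad D_j=J_j-\theta_jJ_jw_jw_j^\top J_j,
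\]
and update
\begin{align*}
 Q_j&=Q_{j-1}+Q_{j-1}L_jD_jL_j^\top Q_{j-1},\\
 V_j^{(s)}&=V_{j-1}^{(s)}+Q_{j-1}L_j\bigl(D_jL_j^\top V_{j-1}^{(s)}+\theta_jJ_jw_j\rb_j^{(s)}\bigr).
\end{align*}
At an active step, $\|K_j\|\le1/2$, $\|J_j\|\le2$, $J_j-I=K_jJ_j$ and $0<\theta_j\le2$. Let $\Omega$ be the event that all $p$ steps are active and all $d_j\ge1/2$.

\begin{lemma}\label{lem:algebra}
We always have $0\prec Q_j\preceq2Q_{j-1}$. On $\Omega$, each $A_j$ is positive definite, and
\begin{gather}
 Q_j=A_j^{-1},\qquad V_j^{(s)}=Q_j\Bigl(V_0^{(s)}+\sum_{i\le j}z_i\rb_i^{(s)}/\pi_i\Bigr),\label{eq:identify}\\
 (z_j^\top V_j^{(1)}-\rb_j^{(1)})/\pi_j=\theta_j\bigl(w_j^\top J_jL_j^\top V_{j-1}^{(1)}-\rb_j^{(1)}\bigr).\label{eq:birth}
\end{gather}
\end{lemma}

\begin{proof}
We use induction. Consider an active step, write $Q=Q_{j-1}$, and drop the index $j$ from $L,K,J,w,z,\pi,d,\theta,\rb$. Since $\|K\|\le1/2$, we have $LL^\top\preceq Q^{-1}/2$. The Woodbury identity gives
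\[
 Q':=(Q^{-1}-LL^\top)^{-1}=Q+QLJL^\top Q\preceq2Q,\qquad Q'L=QLJ .
\]
Hence $d=\pi+z^\top Q'z$ and $Q_j=Q'-\theta Q'zz^\top Q'$. As $0<\theta\le1/d$, the Sherman--Morrison formula gives
\[
 \bigl(Q^{-1}-LL^\top+zz^\top/\pi\bigr)^{-1}\preceq Q_j\preceq Q',
\]
with equality on the left if $d\ge1/2$. This proves the claims about $Q_j$ and $A_j$.

On $\Omega$ we also have $Q_jz/\pi=\theta Q'z=\theta QLJw$. The update of $V^{(s)}$ can thus be written as $V_j=Q_j(Q^{-1}V_{j-1}+z\rb/\pi)$, which proves \eqref{eq:identify}. Multiplying by $z^\top/\pi$ gives
\[
 z^\top V_j/\pi=\theta w^\top JL^\top V_{j-1}+\theta(d-\pi)\rb/\pi .
\]
Since $\theta d=1$, this is \eqref{eq:birth}.
\end{proof}

\subsection{Bounds on the increments}
Let $\Delta_j$ be an $\cF_j$-measurable matrix and $\sigma_j\ge0$ an $\cF_{j-1}$-measurable number, both zero when step $j$ is inactive. We say that $\Delta_j$ has \emph{size} $\sigma_j$ if
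\[
 \Ep[\|\Delta_j\|_F^4\mid\cF_{j-1}]\le\sigma_j^4,\qquad \|\Ep[\Delta_j\mid\cF_{j-1}]\|_F\le\phi_j\sigma_j .
\]
Below, formulas for increments and sizes refer to active steps, and both are set to zero otherwise.

\begin{lemma}\label{lem:step}
At an active step, the conditional $L^4$ norms of $d_j-1$ and $\theta_j-1$ given $\cF_{j-1}$ are at most $C\phi_j$. Moreover, let the matrices $F_1,F_2$ and the row vector $\rb$ be $\cF_{j-1}$-measurable. Then
\begin{enumerate}
\item[(a)] $F_1^\top(D_jF_2+\theta_jJ_jw_j\rb)$ has size $C\|F_1\|_F(\|F_2\|_F^2+\|\rb\|^2)^{1/2}$;
\item[(b)] $\tr(F_1^\top D_jF_1)$ has size $C\|F_1\|_F^2$.
\end{enumerate}
The constants do not depend on $\phi_*$.
\end{lemma}

\begin{proof}
We condition on $\cF_{j-1}$ and drop the index $j$. By \eqref{eq:normal},
\[
 d-1=\{w^\top KJw-\tr(KJ)\}+\tr(K^2J)+\tr(K-L^\top L).
\]
We have $\|KJ\|_F\le2\phi$ and $0\le\tr(K^2J)\le2\phi^2\le\phi$. Assumption~\ref{as:free} thus gives $\|d-1\|_{L^4}\le C\phi$. The bound for $\theta$ follows from $|\theta-1|\le2|d-1|$.

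For any fixed matrix $F$, Assumption~\ref{as:free} with $B=FF^\top$ gives
\begin{equation}\label{eq:L8}
 \|F^\top w\|_{L^8}^2\le(1+\kappa)\|F\|_F^2 .
\end{equation}
Both $\|F_1^\top DF_2\|_F$ and, when $F_2=F_1$, $|\tr(F_1^\top DF_2)|$ are at most
\[
 2\|F_1\|_F\|F_2\|_F+2\|F_1^\top Jw\|\,\|F_2^\top Jw\| .
\]
Also $\|\theta F_1^\top Jw\rb\|_F\le2\|F_1^\top Jw\|\,\|\rb\|$. The fourth-moment bounds follow from \eqref{eq:L8} and H\"older's inequality.

For the means, write $D=J(I-K-\theta ww^\top)J$. Since $\Ep w=0$ and $\Ep ww^\top=I$,
\[
 \Ep D=-J\bigl(K+\Ep[(\theta-1)ww^\top]\bigr)J,\qquad \Ep[\theta Jw]=J\,\Ep[(\theta-1)w].
\]
Testing against unit vectors and using the Cauchy--Schwarz inequality with \eqref{eq:L8}, we obtain $\|\Ep D\|+\|\Ep[\theta Jw]\|\le C\phi$. This gives the bounds on the means in (a) and (b).
\end{proof}

\begin{lemma}\label{lem:sum}
If each $\Delta_j$ has size $\sigma_j$, then for $r\in\{2,4\}$ and an absolute constant $C$,
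\[
 \Bigl\|\max_{l\le p}\bigl\|\textstyle\sum_{j\le l}\Delta_j\bigr\|_F\Bigr\|_{L^r}\le C\Bigl\|\bigl(\textstyle\sum_j\sigma_j^2\bigr)^{1/2}\Bigr\|_{L^r}.
\]
\end{lemma}

\begin{proof}
Put $\sigma^2=\sum_j\sigma_j^2$, and assume that the right side is finite. By \eqref{eq:active}, the conditional means contribute at most $\sum_j\phi_j\sigma_j\le\phi_*\sigma$. What remains is a martingale $U_l$ whose increments have conditional $L^4$ norms at most $2\sigma_j$. For $r=2$, use orthogonality and Doob's inequality. For $r=4$, use the Euclidean inequality
\[
 \|x+y\|^4\le\|x\|^4+4\|x\|^2\langle x,y\rangle+8\|x\|^2\|y\|^2+3\|y\|^4 .
\]
With $U_*=\max_l\|U_l\|_F$, summation and Doob's inequality give $\Ep U_*^4\le C\,\Ep[U_*^2\sigma^2+\sigma^4]$. The Cauchy--Schwarz inequality then yields $\Ep U_*^4\le C\,\Ep\sigma^4$.
\end{proof}

\subsection{Stability of the recursion}

\begin{lemma}\label{lem:moments}
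If $\phi_*=\phi_*(\kappa)$ is small enough, then for all $l\le p$ and $s=1,2$,
\[
 \|\phi_l\|_{L^4}\le Cf_l,\qquad \|\delta_l^{(s)}\|_{L^2}\le Cf_l\Theta_s,\qquad P(\Omega^c)\le C\zeta .
\]
\end{lemma}

\begin{proof}
Fix $l$ and put $\bar f_l=\max_{0\le j\le p}\|L_l^\top Q_jL_l\|_F$. This variable is bounded, by Lemma~\ref{lem:algebra}. With $Q=Q_{j-1}$, the matrix $F_1=L_j^\top QL_l$ satisfies
\begin{equation}\label{eq:key}
 \|F_1\|_F^2=\tr\bigl(Q^{1/2}L_lL_l^\top Q^{1/2}\cdot Q^{1/2}L_jL_j^\top Q^{1/2}\bigr)\le\bar f_l\,\phi_j .
\end{equation}

The increment of $L_l^\top Q_jL_l$ is $F_1^\top D_jF_1$. By Lemma~\ref{lem:step}, this increment and its trace have size $\sigma_j=C\|F_1\|_F^2$. By \eqref{eq:key} and \eqref{eq:active}, $\sum_j\sigma_j^2\le C\phi_*^2\bar f_l^{\,2}$. Lemma~\ref{lem:sum} gives
\[
 \|\bar f_l\|_{L^4}\le f_l+C\phi_*\|\bar f_l\|_{L^4},\qquad \|\tr(K_l-L_l^\top L_l)\|_{L^4}\le C\phi_*\|\bar f_l\|_{L^4}.
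\]
Choose $\phi_*$ so that $C\phi_*\le1/2$. Then $\|\bar f_l\|_{L^4}\le2f_l$ and $\|\phi_l\|_{L^4}\le3f_l$.

Next, apply Lemma~\ref{lem:step}(a) to the increment of $L_l^\top V_j^{(s)}$, with the same $F_1$ and with $F_2=L_j^\top V_{j-1}^{(s)}$. We have
\begin{equation}\label{eq:F2}
 \|L_j^\top V_{j-1}^{(s)}\|_F^2+\|\rb_j^{(s)}\|^2\le2(a_j^{(s)}+\delta_j^{(s)}).
\end{equation}
By \eqref{eq:key} and \eqref{eq:active}, the sizes therefore satisfy
\[
 \sum_j\sigma_j^2\le C\bar f_l\Bigl(\sum_j\phi_ja_j^{(s)}+\Theta_s\Bigr).
\]
The numbers $a_j^{(s)}$ are deterministic, so the last factor has $L^4$ norm at most $4\Theta_s$. Hence $\|\sum_j\sigma_j^2\|_{L^2}\le Cf_l\Theta_s$. Lemma~\ref{lem:sum} with $r=4$ gives the bound on $\delta_l^{(s)}$.

These bounds imply $\Ep\sum_{j\le p}\phi_j^2\le C\zeta$ and $\Ep\sum_{j\le p}\phi_j\delta_j^{(s)}\le C\zeta\Theta_s$. Both $\Theta_s$ are positive. By Markov's inequality, the probability that some step is inactive is at most $C\zeta$. By Lemma~\ref{lem:step} and Chebyshev's inequality, the probability that step $j$ is active and $d_j<1/2$ is at most $C\,\Ep\phi_j^2$. Summing over $j$ completes the proof.
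\end{proof}

\begin{lemma}\label{lem:error}
The integral over $\Omega$ of the right side of \eqref{eq:error} is at most $C(1+\zeta)\Theta_1\Theta_2$.
\end{lemma}

\begin{proof}
In the $i$-th term of \eqref{eq:error}, write $V_p^{(1)}=V_i^{(1)}+\sum_{j>i}(V_j^{(1)}-V_{j-1}^{(1)})$. On $\Omega$, the sum in \eqref{eq:error} then equals $\|\Pi_1+\Pi_2\|_F^2$, for two matrices that we now describe.

The contribution of $V_i^{(1)}$ is given by \eqref{eq:birth}. Accordingly, the $i$-th row of $\Pi_1$ is $\sqrt{\gamma_i}$ times
\[
 \theta_iw_i^\top J_iL_i^\top(V_{i-1}^{(1)}-V_0^{(1)})+\theta_iw_i^\top K_iJ_iL_i^\top V_0^{(1)}+(\theta_i-1)(w_i^\top L_i^\top V_0^{(1)}-\rb_i^{(1)}).
\]
By \eqref{eq:identify}, the $i$-th column of $V_{j-1}^{(2)}$ is $\sqrt{\gamma_i}\,Q_{j-1}z_i/\pi_i$ for $i<j$, and is zero otherwise. The later increments thus contribute
\[
 \Pi_2=\sum_j(L_j^\top V_{j-1}^{(2)})^\top\bigl(D_jL_j^\top V_{j-1}^{(1)}+\theta_jJ_jw_j\rb_j^{(1)}\bigr).
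\]
We define $\Pi_1$ and $\Pi_2$ outside $\Omega$ by the same formulas, with zero contributions from inactive steps.

Lemma~\ref{lem:step}, inequality \eqref{eq:L8} and Lemma~\ref{lem:moments} give
\[
 \Ep\|\Pi_1\|_F^2\le C\sum_i\gamma_i\,\Ep\bigl[\delta_i^{(1)}+\phi_i^2a_i^{(1)}\bigr]\le C\sum_i\gamma_if_i\bigl(\Theta_1+f_ia_i^{(1)}\bigr)\le C\Theta_1\Theta_2 .
\]
Since $V_0^{(2)}=0$, we have $\|L_j^\top V_{j-1}^{(2)}\|_F^2=\delta_j^{(2)}$. Lemma~\ref{lem:step}(a), inequality \eqref{eq:F2}, Lemma~\ref{lem:sum} with $r=2$, and Lemma~\ref{lem:moments} give
\[
 \Ep\|\Pi_2\|_F^2\le C\sum_j\Ep\bigl[\delta_j^{(2)}(a_j^{(1)}+\delta_j^{(1)})\bigr]\le C\sum_jf_j\Theta_2\bigl(a_j^{(1)}+f_j\Theta_1\bigr)=C(1+\zeta)\Theta_1\Theta_2 .\qedhere
\]
\end{proof}

\section{Upper and lower bounds on the bias and variance terms}

This section works under Assumption~\ref{as:coherent} with $\Xi_0=I_n$. Independence of the columns is never used.

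\subsection{Preliminary results for random matrices}

\begin{lemma}\label{lem:conc}
There are an integer $M\ge1$ and a number $c_0\ge2$, depending only on $(\epsilon,\kappa)$, with the following properties. For each fixed diagonal $D\succeq0$, with probability at least $1-2e^{-n}$,
\begin{enumerate}
\item[(a)] $\|ZDZ^\top-\Ep ZDZ^\top\|\le C(\sqrt n\|D\|_F+n\|D\|)$;
\item[(b)] $\|ZDZ^\top\|\le C(\tr D+n\|D\|)$;
\item[(c)] $ZDZ^\top\succeq\frac\epsilon2(\tr D)I$, provided that $\tr D\ge Mn\|D\|$.
\end{enumerate}
For fixed $H=\{1,\ldots,k\}$ with $k\le n/c_0$ and fixed $v\in\R^p$, with probability at least $1-4e^{-n/c_0}$,
\begin{enumerate}
\item[(d)] $\frac\epsilon2nI\preceq Z_H^\top Z_H\preceq CnI$ and $\|Zv\|^2\le Cn\|v\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unit sphere of $\R^d$ has a $1/4$-net with at most $9^d$ points. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on this net \citep[Sections 4.2 and 4.4]{Ver}.

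For a unit vector $u$, we have $u^\top ZDZ^\top u=\bz^\top(D\otimes uu^\top)\bz$. Applying \eqref{eq:HW} with $t=4n$ on the net proves (a). The mean of this form lies in $[\epsilon\tr D,\epsilon^{-1}\tr D]$, and $\|D\|_F^2\le\|D\|\tr D$. Thus (a) implies (b), and it implies (c) for large $M$.

For a unit vector $v$, we have $\|Zv\|^2=\bz^\top(vv^\top\otimes I_n)\bz$. Its mean lies in $[\epsilon n,n/\epsilon]$, and it deviates by more than $\kappa(\sqrt{nt}+t)$ with probability at most $2e^{-t}$. Taking $t=n$ proves the second part of (d). For the first part, take $t=4n/c_0$ on a net in $\R^k$, with $c_0$ large.
\end{proof}

\subsection{Lower bound on the variance term}

\begin{lemma}\label{lem:lower}
With probability at least $1-Ce^{-n}$, either $X$ has rank less than $n$, or the following holds for all $e\in\R^n$. If $p\le\bar k$, then $\|e\|\le C\sqrt n\|X^+e\|_\Sigma$. If $p>\bar k$, then $q(e)\le C\|X^+e\|_\Sigma$.
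\end{lemma}

\begin{proof}
Let $\alpha=(XX^\top)^{-1}e$ and $h=X^\top\alpha$, so that $Xh=e$ and $\|h\|_\Sigma=\|\Sigma Z^\top\alpha\|$. Lemma~\ref{lem:conc}(b) gives
\begin{equation}\label{eq:first}
 \|[Z_1,\ldots,Z_{p\wedge\bar k}]\|\le C\sqrt n ,
\end{equation}
which settles the case $p\le\bar k$.

Let $p>\bar k$. Since $e-W\alpha=\sum_{i\le\bar k}\sqrt{\lambda_i}h_iZ_i$, inequality \eqref{eq:first} gives $\|e-W\alpha\|\le C\sqrt n\|h\|_\Sigma$. Put $\Gamma_0=\diag(\lambda_i\wedge\lambda_{\bar k})$, so that $\tr\Gamma_0^2=Mn\lambda_{\bar k}^2+\sum_{i>\bar k}\lambda_i^2$. Lemma~\ref{lem:conc}(a) gives $\|W-\bar W\|^2\le Cn\tr\Gamma_0^2$, and Lemma~\ref{lem:conc}(c) gives $Z\Gamma_0^2Z^\top\succeq\frac\epsilon2(\tr\Gamma_0^2)I$. Hence
\begin{equation}\label{eq:Wdev}
 \|(W-\bar W)u\|\le C\sqrt n\,\|\Gamma_0Z^\top u\|\qquad\text{for all }u\in\R^n .
\end{equation}
Taking $u=\alpha$, we conclude that $\|e-\bar W\alpha\|\le C\sqrt n\|h\|_\Sigma$.

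Finally, $\tr\Gamma^2\le(M+1)n\rho^2$, so Lemma~\ref{lem:conc}(b) gives $\|\Gamma Z^\top\|\le C\sqrt n\rho$. Therefore
\[
 q(e)\le\|\Gamma Z^\top\alpha\|+\|\Gamma Z^\top\|\,\|\bar W^{-1}\|\,\|e-\bar W\alpha\|\le C\|h\|_\Sigma .\qedhere
\]
\end{proof}

\subsection{Upper bound on the variance term and bounds on the bias term}
Let $k=k^*\le n/c_0$ and $b\ge2M$, and put $\ell=\sum_{i>k}\lambda_i$. Since $\ell\ge bn\lambda_{k+1}$, we have $p>\bar k>k$ and $\bar k\lambda_{k+1}\le\ell/2$. Together with $r_{k-1}<bn$ for $k\ge1$, this gives
\begin{equation}\label{eq:scales}
 \ell/2\le n\rho\le\ell,\qquad \lambda_{k+1}\le2\rho/b\le\rho,\qquad \lambda_i\ge\rho/b\quad(i\le k).
\end{equation}

\begin{lemma}\label{lem:twosided}
There is $b_0=b_0(\epsilon,\kappa)\ge2M$ with the following property. If $b\ge b_0$ and $k^*\le n/c_0$, then with probability at least $1-Ce^{-n/c_0}$, the matrix $X$ has rank $n$ and
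\[
 \|X^+e\|_\Sigma\le Cb\,q(e)\ \text{ for all }e\in\R^n,\qquad \frac{\tau}{Cb^2}\le\|X^+X\beta^*-\beta^*\|_\Sigma^2\le C\tau .
\]
\end{lemma}

\begin{proof}
Let $H=\{1,\ldots,k\}$, let $T$ be its complement, and put $A=X_TX_T^\top$. Subscripts denote restrictions, and terms indexed by $H$ are absent if $k=0$. By Lemma~\ref{lem:conc}, we may assume \eqref{eq:first}, \eqref{eq:Wdev}, and
\[
 \frac{n\rho}{C}I\preceq A\preceq Cn\rho I,\qquad \frac nCI\preceq Z_H^\top Z_H\preceq CnI,\qquad \|X_T\beta_T^*\|\le C\sqrt n\|\beta_T^*\|_\Sigma .
\]
In particular, $X$ has rank $n$. For every $a\in\R^n$, \eqref{eq:scales} gives
\begin{equation}\label{eq:tail}
 \|X_T^\top a\|_\Sigma\le(\lambda_{k+1}a^\top Aa)^{1/2}\le Cb^{-1/2}\sqrt n\rho\|a\| .
\end{equation}

\textbf{(Step 1: stability)}
Suppose that $X_Hv+Aa=f$ and $v-X_H^\top a=g$. We claim that
\begin{equation}\label{eq:stab}
 \|v\|_\Sigma+\sqrt n\rho\|a\|\le C\bigl(\|f\|/\sqrt n+\rho\|\Sigma_H^{-1/2}g\|\bigr).
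\end{equation}
Eliminating $a$, as in \citet{TB}, gives $v+X_H^\top A^{-1}X_Hv=g+X_H^\top A^{-1}f$. Taking the inner product with $v$, we get
\[
 \frac{\|v\|_\Sigma^2}{C\rho}\le\|v\|_\Sigma\Bigl(\|\Sigma_H^{-1/2}g\|+\frac{C\|f\|}{\sqrt n\rho}\Bigr).
\]
This bounds $v$. The identity $a=A^{-1}(f-X_Hv)$ then bounds $a$.

\textbf{(Step 2: variance)}
Let $\alpha=(XX^\top)^{-1}e$, $h=X^\top\alpha$ and $\alpha_0=\bar W^{-1}e$. Step 1 applies with $v=h_H$, $a=\alpha-\alpha_0$, $g=X_H^\top\alpha_0$ and
\[
 f=e-A\alpha_0=(\bar W-W)\alpha_0-\sum_{k<i\le\bar k}\lambda_iZ_iZ_i^\top\alpha_0 .
\]
By \eqref{eq:scales}, we have $\Gamma_0\preceq\Gamma$, $\Gamma_T=\Sigma_T$ and $\Gamma_H\succeq(\rho/b)I$. Thus \eqref{eq:first} and \eqref{eq:Wdev} give $\|f\|\le C\sqrt n\,q(e)$. Also $\rho\|\Sigma_H^{-1/2}g\|\le b\,q(e)$ and $\|X_T^\top\alpha_0\|_\Sigma\le q(e)$. Since $h_T=X_T^\top\alpha_0+X_T^\top a$, inequalities \eqref{eq:stab} and \eqref{eq:tail} give $\|h\|_\Sigma\le Cb\,q(e)$.

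\textbf{(Step 3: bias)}
Now let $\alpha=(XX^\top)^{-1}X\beta^*$ and $h=X^\top\alpha-\beta^*$. Since $Xh=0$,
\begin{equation}\label{eq:biassys}
 X_Hh_H+A\alpha=X_T\beta_T^*,\qquad h_H-X_H^\top\alpha=-\beta_H^* .
\end{equation}
Put $x=\sqrt n\rho\|\alpha\|$, $t_1=\|\beta_T^*\|_\Sigma$ and $t_2=\rho\|\Sigma_H^{-1/2}\beta_H^*\|$. By \eqref{eq:scales}, $\tau/4\le t_1^2+t_2^2\le\tau$. Inequalities \eqref{eq:stab} and \eqref{eq:tail} give
\[
 \|h_H\|_\Sigma+x\le C(t_1+t_2),\qquad \bigl|\,\|h_T\|_\Sigma-t_1\bigr|\le Cx/\sqrt b .
\]
This proves the upper bound.

For the lower bound, the first equation of \eqref{eq:biassys} gives
\[
 x\le C(t_1+\|h\|_\Sigma)\le C\|h\|_\Sigma+Cx/\sqrt b .
\]
The constants do not depend on $b$. For large $b_0$ we can absorb the last term, and we obtain $x+t_1\le C\|h\|_\Sigma$. The second equation of \eqref{eq:biassys} and \eqref{eq:scales} give $t_2\le Cx+b\|h_H\|_\Sigma$. Hence $t_1+t_2\le Cb\|h\|_\Sigma$.
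\end{proof}

\section{Proofs for the convergence rate analysis}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
(i) We have $P(\Omega)\to1$. Markov's inequality and \eqref{eq:main2} give the rate, the sufficiency of $\cR\to0$, and the convergence of $\bar R/\cR$. For necessity, \eqref{eq:tildeR} and the Paley--Zygmund inequality give $P(\tilde R\ge\cR/2)\ge1/(4+4\kappa^2)$. By \eqref{eq:sqrt}, $\liminf P(\bar R\ge\cR/4)>0$. Thus $\bar R\to0$ in probability forces $\cR\to0$.

(ii) We have $\Ep S=1$, and the tail bound with $N\ge1$ shows that $\Ep S^2$ is bounded. Apply the Markov and Paley--Zygmund inequalities to $S$ in Theorem~\ref{thm:coherent}(ii). The rate for $R(\hat\beta)$ follows from Markov's inequality conditionally on $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
A common congruence of all temporal covariances leaves $\gamma_i$, $m_i$ and $\tr B_i$ unchanged, so we take $\Xi_0=I_n$. Put $g=\sum_i\gamma_i$, $k=k^*$ and $\ell=\sum_{i>k}\lambda_i$. Then $G\succeq\epsilon gI$ and $\tr G\le ng/\epsilon$. Since $\tr G^{-1}\ge n^2/\tr G$,
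\[
 \epsilon^2n/g\le\tr(G^{-1}\Xi_i)\le n/(\epsilon^2g).
\]
By \eqref{eq:fixed}, the left inequality gives $g\le\ell+kg/(\epsilon^2n)$, so $g\le2\ell$. The right inequality gives $g\ge\ell/\{1+n\lambda_{k+1}/(\epsilon^2g)\}$, so $g\ge\ell-n\lambda_{k+1}/\epsilon^2\ge\ell/2$.

It follows that $\gamma_i\asymp\lambda_i\wedge(\ell/n)$. By the definition of $k^*$, this has order $\ell/n$ for $i\le k$ and order $\lambda_i$ for $i>k$. Hence $\cB\asymp\tau$ and $n\sum_i\gamma_i^2/\ell^2\asymp\eta$. From $G\succeq\epsilon gI$ we also get $m_i^2\lesssim n\omega/\ell^2$, which bounds $\chi$. Finally, $\tr(\Xi_iG^{-1}\Upsilon G^{-1})$ is bounded both by $m_i\|G^{-1/2}\Upsilon G^{-1/2}\|_F\lesssim n\sqrt{\omega\omega'}/\ell^2$ and by $\nu\|G^{-1}\|^2\tr\Xi_i\lesssim n\nu/\ell^2$. This bounds $\cV$.
\end{proof}

\section{Proofs for the examples}

In both propositions, uniqueness in Lemma~\ref{lem:fixed} shows that $\gamma_i$ takes one value $\gamma_H$ for $i\le k$ and one value $\gamma_T$ for $i>k$. We define $m_H$ and $m_T$ in the same way. Put $g=(p-k)\gamma_T$. Since $G\succeq g\Xi_p$, equation \eqref{eq:fixed} gives $1/\lambda_p\le1/\gamma_T\le1/\lambda_p+n/g$. Thus
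\[
 \lambda_p(p-k-n)\le g\le\lambda_p(p-k),
\]
so that $g\sim\lambda_pp$ and $\gamma_T\sim\lambda_p$. Also $m_T\le\sqrt n/g$.

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Here $G=gI+k\gamma_H\Xi$, and $\gamma_H\le1/\tr(G^{-1}\Xi)\le\|G\|/n$. Hence $\|G-gI\|\le k\|\Xi\|\,\|G\|/n=o(\|G\|)$, and so $\|G/g-I\|\to0$. Since $g=o(n)$, equation \eqref{eq:fixed} gives $\gamma_H\sim g/n$.

The matrix $G$ commutes with every $\Xi_i$. Therefore $G^{-1}\Xi_iG^{-1}$ lies between $(1-o(1))\Xi_i/g^2$ and $(1+o(1))\Xi_i/g^2$. It follows that $\cR$ is asymptotically equivalent to the expression in braces. Moreover, $\|\Xi\|_F^2\le n\|\Xi\|$ gives $\max_im_i\lesssim n^{1/2+d}/g$. Thus
\[
 \chi\lesssim kn^{2d-1}+n^{1+d}/p\to0,\qquad \varpi\le1/\min\{k,p-k\}\to0 .
\]
Corollary~\ref{cor:iff}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Put $\delta=1-\varphi$ and $x=\delta p/n\to0$. For $n\ge2$, the matrix $(1-\varphi^2)\Upsilon^{-1}$ is tridiagonal, with diagonal $(1,1+\varphi^2,\ldots,1+\varphi^2,1)$ and off-diagonal entries $-\varphi$. Hence $\tr\Upsilon^{-1}\ge n/(2\delta)$ and $\|\Upsilon^{-1}\|\le2/\delta$. Since $G=k\gamma_HI+g\Upsilon\preceq(g+2k\gamma_H/\delta)\Upsilon$, we get
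\[
 \frac1{\gamma_H}\ge\tr G^{-1}\ge\frac{n}{2\delta g+4k\gamma_H}.
\]
For $k\le n/8$, this gives $\gamma_H\le4x$. From $G\succeq g\Upsilon$ we get $m_H\lesssim1/(x\sqrt n)$, and we recall that $m_T\lesssim\sqrt n/p$. Therefore $\zeta\lesssim k/n+n/p\to0$ and $\sum_i\gamma_i^2m_i\lesssim\sqrt n$.

Since $\Upsilon=\Xi_p$, we have $\tr B_i\le\gamma_i^2m_im_T$. Thus
\[
 \sum_{i\le k}\varrho_i\lesssim x^2+kx/p,\qquad \sum_{i>k}\varrho_i\lesssim n/p .
\]
Consequently $\cR\lesssim x^2+n/p$, and the middle expression in \eqref{eq:main} is $O(x+k/p+n^2/p^2)$. The claim follows from $R(\hat\beta)\le2R(\tilde\beta)+2\|\hat\beta-\tilde\beta\|_\Sigma^2$ and Markov's inequality.
\end{proof}

\end{document}
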